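\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tsuka}{Tsukamoto's Question}
\newtheorem*{ball}{Gromov's Ball Lemma}
\newtheorem*{LW}{The Lindenstrauss--Weiss Inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}

\begin{document}

\title[Brody Curves and Mean Dimension]{Brody Curves and Mean Dimension: \\ Manifolds without Compact Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

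\begin{abstract}
A projective manifold contains a rational curve exactly when its space of Brody curves has positive mean dimension. Tsukamoto showed that this fails for general compact complex manifolds, and suggested that positive mean dimension should instead force the presence of many elliptic curves. It is shown here that it need not force any compact curve. For every $n\geq 4$ there is a complex structure $X$ on a flat real $2n$-torus which contains no compact curve of any genus and whose space of Brody curves satisfies
\[
\mdim(\B(X))=8 .
\]
In dimension three there is a compact manifold with positive mean dimension whose compact curves are the members of two one-parameter families of elliptic curves. Its doubly periodic Brody curves lie in a finite dimensional subsystem.
\end{abstract}
\maketitle

\section{Introduction}

Suppose $E=\C/L$ is an elliptic curve and $V\to E$ is a sum of line bundles of positive degree. Pull $V$ back to the cover $\C/mL$. By Riemann--Roch the holomorphic sections form a space of real dimension $2m^2\deg V$, while the cover has area $m^2\,\mathrm{Area}(E)$. There are thus $2\deg V/\mathrm{Area}(E)$ real parameters per unit of area, however large $m$ is.

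Gromov \cite{g} turned this count into an invariant of a compact Hermitian manifold $X$. Sections are replaced by Brody curves, that is, holomorphic maps $f:\C\to X$ with $|df|\leq 1$. These form a compact space $\B(X)$ on which $\C$ acts by translation. The number of parameters per unit of area is the mean dimension $\mdim(\B(X))$. If $X$ contains elliptic curves which deform as freely as the sections above, then their universal covers make the mean dimension positive. A single rational curve produces such a supply, since it can be composed with elliptic functions.

One might expect a converse: a positive density of parameters should allow a large piece of a Brody curve to be bent until it closes up. I'll show that this is false, even if the piece is allowed to close up to a curve of arbitrary genus.

\subsection{Rational Curves, Elliptic Curves, and the Main Results}

Gromov conjectured in \cite{g} that a projective manifold has positive mean dimension if and only if it contains a rational curve. This was recently proved in \cite{rc}. For projective spaces the mean dimension had been computed in terms of energy density by Matsuo--Tsukamoto \cite{mt} and Tsukamoto \cite{t2}.

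Less is known outside the projective category. Da Costa \cite{dc} showed that Hopf surfaces have mean dimension zero. In the other direction, Tsukamoto \cite[Proposition 6.2]{t1} found a complex structure on the real $6$-torus which has positive mean dimension and no rational curve. His proof counts elliptic curves in that threefold. In the same section he put forward, tentatively, the following as the correct general form of Gromov's conjecture.

\begin{tsuka}
If $X$ is a compact Hermitian manifold with $\mdim(\B(X))>0$, must $X$ contain many elliptic curves?
\end{tsuka}

The word ``many'' is left informal there. The first theorem gives a negative answer under any reading of it. By a compact curve I mean the image of a nonconstant holomorphic map from a compact connected Riemann surface.

\begin{theorem}\label{A}
For every $n\geq 4$ there is a compact Hermitian manifold $X$ of complex dimension $n$ with the following properties:
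\begin{enumerate}[(1)]
\item $X$ is isometric to a flat torus, and its universal cover is biholomorphic to $\C^n$.
\item $X$ contains no compact curve.
\item $\mdim(\B(X))=8$.
\end{enumerate}
\end{theorem}

In particular every doubly periodic point of $\B(X)$ is a constant map. The manifolds come in a family on which the mean dimension is constant, and almost every member of the family satisfies (2).

Something similar already happens in the dimension of Tsukamoto's example.

\begin{theorem}\label{B}
There is a compact complex threefold $Y$, fibered over an elliptic curve, such that the following hold for every Hermitian metric:
\begin{enumerate}[(1)]
\item Every compact curve in $Y$ lies in a fiber. Each fiber contains exactly two compact curves, and both are elliptic.
\item The closure of the set of doubly periodic Brody curves is finite dimensional, and so has mean dimension zero.
\item $\mdim(\B(Y))>0$.
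\end{enumerate}
\end{theorem}

I do not know whether a surface or a threefold with no compact curves at all can have positive mean dimension.

\subsection{Technical Overview}

The starting point is a classical family of complex tori, due to Blanchard \cite{b} and studied further by Sommese \cite{s}. Two theta functions without a common zero identify $\R^4$ with each fiber of a positive rank two bundle over $E$. Dividing by a lattice gives a bundle of $2$-dimensional complex tori. This is the kind of manifold used in \cite{t1}, and the lower bound in Section 4 follows the counting of periodic sections in \cite{g} and \cite{t1}.

These threefolds always contain elliptic curves (Example \ref{three}). The positivity which provides the parameters also kills the first cohomology group, where an obstruction to closing up would have to live.

The remedy is to add a trivial summand, with coordinate $t$, and then to choose a lattice in general position which mixes it with the positive summands. The new direction contributes no mean dimension, but it provides holomorphic $2$-forms. If $u$ is the coordinate on the base, then $du\wedge dt$ vanishes on every curve, and its periods confine the curve to a fiber. Within a fiber there are two more such forms. The equations they impose depend on the fiber, of which there are uncountably many, so a countable genericity condition does not apply to them directly. However, the fiber can be eliminated from the two equations. What remains is one quadratic equation on the homology class of the curve, and a generic lattice violates it.

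Brody curves lift to the universal cover and do not notice which lattice was chosen. There they become entire functions of Gaussian growth. Truncating their Taylor series and covering at two scales gives an upper bound which matches the Riemann--Roch count.

Section 2 collects the background. Section 3 constructs the manifolds and excludes compact curves. Sections 4 and 5 compute the mean dimension. Section 6 proves Theorem \ref{B}, with Hopf surfaces in place of tori.

\section{Preliminaries}

\subsection{Notation}
Throughout, $L=\Z+i\Z$, $E=\C/L$, $Q=\{x+iy:0\leq x,y\leq1\}$, and $D_R=\{z\in\C:|z|\leq R\}$. Euclidean norms are written $|\cdot|$. For a holomorphic map $f$ from $\C$ to a Hermitian manifold, $|df|=|\partial f/\partial x|$. This is also the operator norm of $df$, so a Brody curve is $1$-Lipschitz. The space $\B(X)$ carries the topology of locally uniform convergence.

\subsection{Widths, Coverings, Mean Dimension}
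Suppose $(Z,d)$ is a compact metric space. $\Widim_\epsilon(Z,d)$ is the least dimension of a finite polyhedron to which $Z$ maps continuously with all fibers of diameter at most $\epsilon$. The number $K_\epsilon(Z,d)$ is the least number of sets of diameter at most $\epsilon$ which cover $Z$.

For a bounded set $\Omega\subset\C$ define a metric on $\B(X)$ by
\[
d_\Omega(f,g)=\sup_{z\in\Omega+D_1}d_X(f(z),g(z)).
\]
Fix a compact convex set $\Omega$ with nonempty interior. The mean dimension of a closed invariant set $Z\subset\B(X)$ is
\[
\mdim(Z)=\lim_{\epsilon\to0}\ \lim_{R\to\infty}\frac{\Widim_\epsilon(Z,d_{R\Omega})}{\mathrm{Area}(R\Omega)} .
\]
The inner limit exists, does not depend on $\Omega$, and is nondecreasing as $\epsilon$ decreases; see \cite{g} or \cite[Section 2]{mt}. The entropy at scale $\epsilon$ is
\[
S(\epsilon)=\limsup_{R\to\infty}\frac{\log K_\epsilon(\B(X),d_{D_R})}{\pi R^2}.
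\]
I'll use two standard results. The first is from \cite{g}. The second is from \cite{lw}; see \cite{t2} for its use with actions of $\C$.

\begin{ball}
If $B$ is a closed ball of radius $r$ in a real normed space of dimension $N$, then $\Widim_\epsilon(B)=N$ for $0<\epsilon<r$.
\end{ball}

\begin{LW}
$\mdim(\B(X))\leq\liminf_{\epsilon\to0}S(\epsilon)/|\log\epsilon|$.
\end{LW}

\subsection{Theta Functions}
For $\ell\in L$ set
\[
e_\ell(u)=\exp(2\pi u\bar\ell+\pi|\ell|^2).
\]
Since $\mathrm{Im}(\ell'\bar\ell)\in\Z$, one has $e_{\ell+\ell'}(u)=e_\ell(u+\ell')e_{\ell'}(u)$. These multipliers define a line bundle $\LL$ of degree $2$ on $E$. Denote by $H_m$ the space of entire functions $\sigma$ with $\sigma(u+\ell)=e_\ell(u)\sigma(u)$ for all $\ell\in mL$. By Riemann--Roch,
\[
\dim_\C H_m=2m^2 .
\]
A line bundle of degree $2$ on $E$ has no base points, so a basis $\theta_0,\theta_1$ of $H_1$ has no common zero. Put $\rho=(|\theta_0|^2+|\theta_1|^2)^{1/2}$. Because
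\begin{equation}\label{mod}
|e_\ell(u)|=e^{\pi|u+\ell|^2-\pi|u|^2},
\end{equation}
the function $\rho(u)e^{-\pi|u|^2}$ is positive and $L$-periodic. Hence there is a constant $C_0$ with
\begin{equation}\label{gauss}
C_0^{-1}e^{\pi|u|^2}\leq\rho(u)\leq C_0\,e^{\pi|u|^2}.
\end{equation}
For any entire function $\sigma$ write $\sigma_\ell(u)=e_\ell(u)^{-1}\sigma(u+\ell)$.

\begin{lemma}\label{cauchy}
There is a constant $C_1$ with the following property. If $\sigma$ is entire and $|\sigma(u)|\leq e^{\pi|u|^2}$ on $\C$, then every $\sigma_\ell$ satisfies the same bound, and $|\sigma_\ell|+|\sigma_\ell'|\leq C_1$ on $Q$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mod}. The second is Cauchy's estimate on discs of radius one centered in $Q$.
\end{proof}

\subsection{Periods}
Suppose $\Pi\subset\R^N$ is a lattice with basis $\pi_1,\ldots,\pi_N$ and dual coordinates $y_1,\ldots,y_N$. A smooth map $f$ from a compact connected Riemann surface $\Sigma$ to $\R^N/\Pi$ has a \textbf{class}
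\[
c=\sum_{j<k}c_{jk}\,\pi_j\wedge\pi_k,\qquad c_{jk}=\int_\Sigma f^*(dy_j\wedge dy_k)\in\Z .
\]
For every complex $2$-form $\eta$ with constant coefficients, $\int_\Sigma f^*\eta=\eta(c)$.

\begin{lemma}\label{period}
Set $u=y_1+iy_2$, and let $\tau:\R^N\to\C$ be a real linear map such that
\begin{equation}\label{irr}
\tau(\pi_2)-i\tau(\pi_1)\ \notin\ \sum_{j\geq3}\Q(i)\,\tau(\pi_j).
\end{equation}
If $f^*du$ and $f^*d\tau$ are holomorphic $1$-forms on $\Sigma$, then $f^*du=0$. In particular $c_{jk}=0$ whenever $j\leq2$.
\end{lemma}

\begin{proof}
The wedge product of two holomorphic $1$-forms on $\Sigma$ is zero. Thus
\[
0=(du\wedge d\tau)(c)=c_{12}\big(\tau(\pi_2)-i\tau(\pi_1)\big)+\sum_{j\geq3}(c_{1j}+ic_{2j})\tau(\pi_j),
\]
and $c_{12}=0$ by \eqref{irr}. On the other hand $c_{12}=\frac i2\int_\Sigma f^*du\wedge\overline{f^*du}$, which is positive unless $f^*du=0$. The last claim follows because then $f^*dy_1=f^*dy_2=0$.
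\end{proof}

\section{Complex Structures on Tori: Excluding Compact Curves}

This section has three parts: the construction of the family, the proof that its generic member has no compact curves, and two examples which show what the hypotheses are for.

\subsection{The Construction}
For $u\in\C$ define a real linear map $\Theta_u:\R^4\to\C^2$ as follows. Write $h=(x_1,\ldots,x_4)$, $p=x_1+ix_2$, $q=x_3+ix_4$, and set
\[
\Theta_uh=\big(p\,\theta_0(u)-\bar q\,\theta_1(u),\ \ q\,\theta_0(u)+\bar p\,\theta_1(u)\big).
\]
The cross terms cancel in the squared norm, so
\begin{equation}\label{sim}
|\Theta_uh|=\rho(u)|h| .
\end{equation}
Thus $\Theta_u$ is invertible. Moreover $u\mapsto\Theta_uh$ is holomorphic for fixed $h$, and $\Theta_{u+\ell}=e_\ell(u)\Theta_u$ for $\ell\in L$.

Fix $n\geq3$ and let $M=\C\times\R^4\times\C^{n-3}$, with its Euclidean metric. Give $M$ the complex structure for which the diffeomorphism
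\[
\Phi:M\to\C^n,\qquad \Phi(u,h,t)=(u,\Theta_uh,t)
\]
is biholomorphic. A map $(u,h,t)$ into $M$ is then holomorphic exactly when $u$, $\Theta_uh$ and $t$ are.

\begin{lemma}\label{herm}
The Euclidean metric on $M$ is Hermitian. Translations by elements of $L\times\R^4\times\C^{n-3}$ are biholomorphic.
\end{lemma}

\begin{proof}
One has $d\Phi(\xi,\eta,\zeta)=(\xi,\ \xi\,\partial_u(\Theta_uh)+\Theta_u\eta,\ \zeta)$. The complex structure at $(u,h,t)$ is therefore
\[
(\xi,\eta,\zeta)\mapsto(i\xi,J_u\eta,i\zeta),\qquad J_u=\Theta_u^{-1}\,i\,\Theta_u .
\]
By \eqref{sim}, $J_u$ is orthogonal. In the coordinates $(u,\sigma,t)$ of $\C^n$, translation by $(\ell,h_0,t_0)$ is the holomorphic map
\[
(u,\sigma,t)\mapsto\big(u+\ell,\ e_\ell(u)(\sigma+\Theta_uh_0),\ t+t_0\big).\qedhere
\]
\end{proof}

\begin{definition}
Choose $v_1,\ldots,v_{2n}\in\R^4\times\C^{n-3}=\R^{2n-2}$ such that $v_3,\ldots,v_{2n}$ is a basis. Let $\Pi\subset M$ be the lattice with basis
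\[
\pi_1=(1,v_1),\qquad\pi_2=(i,v_2),\qquad\pi_j=(0,v_j)\quad(3\leq j\leq2n),
\]
and set $X_\Pi=M/\Pi$. Call $\Pi$ \textbf{generic} if the $2n(2n-2)$ real coordinates of the $v_j$ are algebraically independent over $\Q$.
\end{definition}

Lebesgue almost every choice of the $v_j$ is generic. By Lemma \ref{herm}, each $X_\Pi$ is a compact Hermitian manifold satisfying part (1) of Theorem \ref{A}.

\begin{remark}
The metric is balanced, i.e., its fundamental form $\omega$ satisfies $d(\omega^{n-1})=0$. Indeed, write $\omega=\omega'+\omega_u+\omega''$ according to the three factors of $M$. The forms $\omega'$, $\omega''$ and $\omega_u^2$ have constant coefficients. The only other term in $\omega^{n-1}$ is a multiple of $\omega'\wedge\omega_u\wedge(\omega'')^{n-3}$, and it is closed because the coefficients of $\omega_u$ depend only on $u$.
\end{remark}

\subsection{Eliminating the Fiber}

\begin{proposition}\label{nocurves}
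If $n\geq4$ and $\Pi$ is generic, then $X_\Pi$ contains no compact curve.
\end{proposition}

\begin{proof}
Suppose $f:\Sigma\to X_\Pi$ is nonconstant and holomorphic, and let $c$ be its class. Denote by $\tau$ the first coordinate of $t\in\C^{n-3}$. The forms $du$ and $d\tau$ are holomorphic on $X_\Pi$, and $u=y_1+iy_2$. Condition \eqref{irr} holds, since otherwise taking real parts would give a nontrivial rational linear relation among the coordinates of the $v_j$. By Lemma \ref{period}, $u$ is equal to a constant $u_0$ on a lift of $f$, and
\[
c=\sum_{3\leq j<k}c_{jk}\,\pi_j\wedge\pi_k .
\]
The area of $f$ is the integral of the constant form $\omega_{u_0}+\omega''$. It is positive, so $c\neq0$.

The two components $\sigma_1,\sigma_2$ of $\Theta_{u_0}h$ are real linear functions on $M$, and they are holomorphic along the lift of $f$. Hence
\[
(d\sigma_1\wedge d\tau)(c)=(d\sigma_2\wedge d\tau)(c)=0 .
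\]
Put $\xi_a=(dx_a\wedge d\tau)(c)\in\C$ for $1\leq a\leq4$. The two equations read
\[
\begin{bmatrix}\xi_1+i\xi_2&-(\xi_3-i\xi_4)\\ \xi_3+i\xi_4&\xi_1-i\xi_2\end{bmatrix}
\begin{bmatrix}\theta_0(u_0)\\ \theta_1(u_0)\end{bmatrix}=0 .
\]
The column vector is nonzero, so the determinant vanishes:
\begin{equation}\label{quadric}
\xi_1^2+\xi_2^2+\xi_3^2+\xi_4^2=0 .
\end{equation}
This equation no longer involves $u_0$.

Keep the integers $c_{jk}$ fixed. The real part of the left side of \eqref{quadric} is then a polynomial, with integer coefficients, in the real coordinates of $v_3,\ldots,v_{2n}$. It is not the zero polynomial. To see this, pick $j<k$ with $c_{jk}\neq0$. Take $v_j$ to be the unit vector in the $x_1$ direction, $v_k$ the unit vector in the $\mathrm{Re}\,\tau$ direction, and the remaining vectors zero. The value of the polynomial there is $c_{jk}^2$. So \eqref{quadric} contradicts genericity.
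\end{proof}

\subsection{Examples}

\begin{example}
Suppose $v_1=v_2=0$. For any $\sigma\in H_m\oplus H_m$, the map $u\mapsto(u,\Theta_u^{-1}\sigma(u),0)$ descends to a nonconstant holomorphic map $\C/mL\to X_\Pi$. This manifold has as many elliptic curves as Tsukamoto's question asks for. By Proposition \ref{nocurves}, when $n\geq 4$ an arbitrarily small change of the lattice destroys all of them.
\end{example}

\begin{example}\label{three}
If $n=3$, then $X_\Pi$ contains an elliptic curve for every $\Pi$. Let $h_0:\C\to\R^4$ be the real linear map with $h_0(1)=v_1$ and $h_0(i)=v_2$. Then
\[
\partial_{\bar u}\big(\Theta_uh_0(u)\big)=\tfrac12(\Theta_uv_1+i\,\Theta_uv_2)
\]
is a section of $\LL\oplus\LL$. As $H^1(E,\LL)=0$, it equals $\partial_{\bar u}\sigma$ for a smooth section $\sigma$ of that bundle. The map $u\mapsto(u,\,h_0(u)-\Theta_u^{-1}\sigma(u))$ is holomorphic and descends to a section $E\to X_\Pi$.
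\end{example}

\section{Mean Dimension I: Periodic Sections and the Lower Bound}

In this section and the next $\Pi$ is arbitrary. The Brody curves below are built from periodic sections. They need not be periodic as maps into $X_\Pi$, since $\Pi$ need not contain any nonzero vector $(\ell,0,0)$.

\begin{proposition}\label{lower}
$\mdim(\B(X_\Pi))\geq8$.
\end{proposition}

\begin{proof}
For $\sigma\in H_m\oplus H_m$ set $h_\sigma(u)=\Theta_u^{-1}\sigma(u)$. This function is $mL$-periodic, and $\|\sigma\|=\sup|h_\sigma|$ is a norm on a real vector space of dimension $8m^2$. By \eqref{gauss} and \eqref{sim}, $|\sigma(u)|\leq C_0\|\sigma\|e^{\pi|u|^2}$. Also $h_\sigma(u+\ell)=\Theta_u^{-1}\sigma_\ell(u)$ for all $\ell\in L$, and $\Theta_u^{-1}$ is smooth in $u$. Lemma \ref{cauchy} therefore gives a constant $C_2$, independent of $m$, such that
\[
|\partial h_\sigma/\partial x|\leq C_2\|\sigma\|\quad\text{on }\C .
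\]

Fix $a\in(0,1)$. Choose $r>0$ so small that $a^2(1+C_2^2r^2)\leq1$ and every nonzero vector of $\Pi$ has length greater than $4r$. For $\|\sigma\|\leq r$ define
\[
f_\sigma(z)=(az,\ h_\sigma(az),\ 0)\mod\Pi .
\]
This map is holomorphic, and the first condition on $r$ makes it a Brody curve. By the second condition,
\[
d_{X_\Pi}(f_\sigma(z),f_{\sigma'}(z))=|h_{\sigma-\sigma'}(az)| .
\]
So $\sigma\mapsto f_\sigma$ embeds the ball of radius $r$ isometrically in $(\B(X_\Pi),d_{(m/a)Q})$. Gromov's Ball Lemma now shows that for $\epsilon<r$,
\[
\frac{\Widim_\epsilon(\B(X_\Pi),d_{(m/a)Q})}{\mathrm{Area}((m/a)Q)}\geq\frac{8m^2}{m^2/a^2}=8a^2 .
\]
The radius $r$ does not depend on $m$. Let $m\to\infty$, then $\epsilon\to0$, and finally $a\to1$.
\end{proof}

\section{Mean Dimension II: Truncation and Covering Entropy}

Every $f\in\B(X_\Pi)$ has a lift $(u,h,t):\C\to M$ whose value at $0$ lies in a fixed compact set. Call such a lift \textbf{normalized}. It is $1$-Lipschitz, so by Liouville's theorem $u$ and $t$ are affine with bounded coefficients. Write $u(z)=az+b$, where $|a|\leq1$. All the entropy is in $h$. Below, $C$ denotes constants which depend only on $\Pi$, $\theta_0$ and $\theta_1$, and which may change from line to line.

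\subsection{Approximation by Subspaces}

\begin{lemma}\label{trunc}
Fix $\delta,\epsilon\in(0,1)$ and put $N=\lceil2\pi(1+\delta)^3R^2\rceil$. For all large $R$ there is a family of at most $e^{CR^{3/2}}$ real linear subspaces of $C(D_R,\R^4)$, each of dimension at most $4N$, with the following property. For every normalized lift, $h|_{D_R}$ is within uniform distance $\epsilon$ of a member of the family.
\end{lemma}

\begin{proof}
Set $R'=(1+\delta)R$. By \eqref{gauss}, for $|z|\leq2R$ and $R\geq 1$,
\[
e^{\pi|a|^2|z|^2-CR}\leq\rho(az+b)\leq e^{\pi|a|^2|z|^2+CR}.
\]
The function $\sigma(z)=\Theta_{az+b}h(z)$ is entire, and $|h(z)|\leq C+|z|$. Thus $|\sigma|\leq e^{\pi|a|^2R'^2+CR}$ on $D_{R'}$. Let $P$ be the sum of the terms of degree less than $N$ in the Taylor series of $\sigma$. For $0<|z|=r\leq R$, Cauchy's estimates give
\[
|\sigma(z)-P(z)|\leq\frac2\delta\,e^{\pi|a|^2R'^2+CR}\Big(\frac r{R'}\Big)^N .
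\]
Divide by $\rho(az+b)$, and use $|a|\leq1$ together with $R'^2-r^2\leq2R'^2\log(R'/r)$. This yields
\begin{align*}
|h(z)-\Theta_{az+b}^{-1}P(z)|
&\leq\frac2\delta\exp\Big(CR+(2\pi R'^2-N)\log\frac{R'}r\Big)\\
&\leq\frac2\delta\exp\big(CR-2\pi\delta R^2\log(1+\delta)\big).
\end{align*}
For large $R$ the last expression is less than $\epsilon/2$, uniformly in the lift.

It remains to replace $(a,b)$ by one of finitely many pairs. These pairs range over a bounded subset of $\C^2$, which has a net of mesh $e^{-R^{3/2}}$ with at most $e^{CR^{3/2}}$ points. Let $(a',b')$ be a nearest point of the net. For $z\in D_R$ put $u=az+b$ and $u'=a'z+b'$, so that $|u-u'|\leq(R+1)e^{-R^{3/2}}$. By \eqref{gauss}, both $|\theta_j|$ are at most $e^{CR}\rho(u')$ on the disc of radius $2$ about $u'$. Cauchy's estimate and \eqref{sim} then give
\[
\|\Theta_{u'}^{-1}\Theta_u-I\|=\frac{\|\Theta_u-\Theta_{u'}\|}{\rho(u')}\leq e^{CR}|u-u'| .
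\]
Since $|\Theta_u^{-1}P(z)|\leq C+R$, it follows that
\[
|\Theta_{u'}^{-1}P(z)-\Theta_u^{-1}P(z)|\leq e^{CR-R^{3/2}}<\epsilon/2
\]
for large $R$. The required subspaces, one for each point of the net, are
\[
\{\,z\mapsto\Theta_{a'z+b'}^{-1}P(z)\ :\ P\in\C[z]^2,\ \deg P<N\,\}.\qedhere
\]
\end{proof}

\subsection{Covering at Two Scales}
The functions $h$ can have size comparable to $R$, and covering a ball of that radius in each subspace would lose a factor of $\log R$. I'll first localize at scale one, using only the Lipschitz bound.

\begin{proposition}\label{upper}
For all $\epsilon\in(0,1)$, the entropy of $\B(X_\Pi)$ satisfies
\[
S(\epsilon)\leq8\,|\log\epsilon|+C .
\]
\end{proposition}

\begin{proof}
To a normalized lift attach a record. It consists of a point of $\Z^4$ nearest to $h(\ell)$ for each $\ell\in L$ with $|\mathrm{Re}\,\ell|,|\mathrm{Im}\,\ell|\leq R+1$. The entry at $0$ has boundedly many possible values, and entries at adjacent points of $L$ differ by at most $3$. So there are at most $e^{CR^2}$ records. Two functions $h$ with the same record differ by at most $4$ on $D_R$.

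Fix $\delta\in(0,1)$ and take $R$ large. Sort the lifts by their record and by a subspace from Lemma \ref{trunc} which approximates $h$. Within one class the approximating functions lie in a ball of radius $6$ in a normed space of dimension at most $4N$. By volume comparison this ball is covered by $(13/\epsilon)^{4N}$ balls of radius $\epsilon$. The functions $h$ of the class are therefore covered by that many sets of diameter at most $4\epsilon$. The affine maps $(u,t)$ on $D_R$ are covered by $(CR/\epsilon)^C$ sets of diameter at most $\epsilon$. The projection $M\to X_\Pi$ does not increase distances, so
\[
\log K_{5\epsilon}(\B(X_\Pi),d_{D_{R-1}})\leq CR^2+CR^{3/2}+C\log\frac{CR}\epsilon+4N\log\frac{13}\epsilon .
\]
Divide by $\pi R^2$ and let $R\to\infty$ to obtain $S(5\epsilon)\leq C+8(1+\delta)^3\log(13/\epsilon)$. Here $C$ does not depend on $\delta$. Now let $\delta\to0$ and rescale $\epsilon$.
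\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $X=X_\Pi$ with $\Pi$ generic. Part (1) holds by construction, and part (2) is Proposition \ref{nocurves}. Proposition \ref{lower} gives $\mdim(\B(X))\geq8$. Proposition \ref{upper} and the Lindenstrauss--Weiss Inequality give the reverse bound.
\end{proof}

\section{Threefolds: Bundles of Hopf Surfaces}

Example \ref{three} shows that the torus construction has no room for a flat direction in dimension three. Hopf surfaces do, since they allow one positive line bundle to be paired with one flat line bundle.

\subsection{The Threefold and Its Curves}
Put $\kappa=i\log3/(2\pi)$ and choose a real number $\beta$ outside the countable set $\Q(i)+\Q(i)\kappa$. Define a unitary character of $L$ by $\nu(\ell)=\exp(2\pi i\beta\,\mathrm{Im}\,\ell)$. Let $(\ell,j)\in L\times\Z$ act on $\C\times(\C^2\setminus\{0\})$ by
\[
(u,s,t)\mapsto\big(u+\ell,\ 2^{-j}e_\ell(u)s,\ 3^{-j}\nu(\ell)t\big).
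\]
The function $|s|^2e^{-2\pi|u|^2}+|t|^2$ is $L$-invariant, and the generator of $\Z$ multiplies it by a factor between $1/9$ and $1/4$. The action is thus free, properly discontinuous and cocompact. Denote the quotient by $Y$. The coordinate $u$ defines a fiber bundle $\varpi:Y\to E$, whose fiber is the diagonal Hopf surface with multipliers $1/2$ and $1/3$.

A diagonal Hopf surface with multiplicatively independent multipliers contains exactly two compact curves, the images of the coordinate axes \cite[Section V.18]{bhpv}. These are disjoint elliptic curves. Part (1) of Theorem \ref{B} therefore follows from the next lemma.

\begin{lemma}
Every compact curve in $Y$ lies in a fiber of $\varpi$.
\end{lemma}

\begin{proof}
Lift a holomorphic map $f:\Sigma\to Y$ to a map $(u,s,t)$ on the universal cover of $\Sigma$. Then $t$ is a holomorphic section of a flat line bundle on $\Sigma$. Likewise $s$ is a holomorphic section of the tensor product of $(\varpi\circ f)^*\LL$ with a flat line bundle. These bundles have degrees $0$ and $2\deg(\varpi\circ f)$, respectively.

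If $t$ vanishes identically, then $s$ has no zeros. Hence $\deg(\varpi\circ f)=0$, and $\varpi\circ f$ is constant.

Otherwise $t$ has no zeros, since its bundle has degree zero. Choose a branch $\tau=(2\pi i)^{-1}\log t$ on the universal cover. The pair $(u,\tau)$ descends to a holomorphic map from $\Sigma$ to the quotient of $\C^2$ by the lattice with basis
\[
\pi_1=(1,0),\quad\pi_2=(i,\beta),\quad\pi_3=(0,1),\quad\pi_4=(0,\kappa).
\]
Condition \eqref{irr} holds by the choice of $\beta$. By Lemma \ref{period}, $u$ is constant.
\end{proof}

\subsection{Periodic and Nonperiodic Brody Curves}
Fix any Hermitian metric on $Y$.

\begin{proof}[Proof of Theorem \ref{B}, parts (2) and (3)]
Let $Z\subset\B(Y)$ consist of the constant maps, together with those $f$ for which $\varpi\circ f$ is constant and $f(\C)$ lies in one of the surfaces $\{s=0\}$, $\{t=0\}$. This set is closed and invariant. By part (1) it contains every doubly periodic Brody curve.

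A nonconstant $f\in Z$ maps into the unique compact curve through $f(0)$. That curve is elliptic and $df$ is bounded, so $f$ is affine in the flat coordinate of the curve. Consequently $f\mapsto(f(0),f'(0))$ is a continuous injection of the compact set $Z$ into the tangent bundle of $Y$. So $Z$ is finite dimensional, and its widths are bounded independently of the metric $d_\Omega$ and of $\epsilon$. This proves (2).

For (3), give $H_m$ the norm $\|\sigma\|=\sup|\sigma(u)|e^{-\pi|u|^2}$. The supremum is attained on $mQ$. For $\|\sigma\|\leq1$ let $g_\sigma(u)\in Y$ be the class of $(u,\sigma(u),1)$. For $\ell\in L$, the point $g_\sigma(u+\ell)$ is the class of
\begin{equation}\label{reduce}
\big(u,\ \sigma_\ell(u),\ \nu(\ell)^{-1}\big).
\end{equation}
When $u\in Q$, this triple lies in the compact set
\[
T=\{(u,s,t):u\in Q,\ |s|\leq e^{\pi|u|^2},\ |t|=1\}.
\]
By Lemma \ref{cauchy}, $|dg_\sigma|$ is bounded independently of $m$ and $\sigma$. Thus there is an $a>0$ such that every $f_\sigma(z)=g_\sigma(az)$ is a Brody curve.

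Two distinct points $(u,s,t)$ and $(u,s',t)$ of $T$ have distinct images in $Y$, since a group element carrying one to the other must have $\ell=0$ and $j=0$. By compactness there is an $\epsilon>0$ such that their images are more than $\epsilon$ apart whenever $|s-s'|e^{-\pi|u|^2}\geq1/2$. In view of \eqref{mod} and \eqref{reduce},
\[
d_{(m/a)Q}(f_\sigma,f_{\sigma'})\leq\epsilon\quad\Longrightarrow\quad\|\sigma-\sigma'\|\leq1/2 .
\]
So a continuous map on $\B(Y)$ with fibers of diameter at most $\epsilon$, composed with $\sigma\mapsto f_\sigma$, has fibers of diameter at most $1/2$ in the unit ball of $H_m$. That ball has real dimension $4m^2$. By Gromov's Ball Lemma,
\[
\Widim_\epsilon(\B(Y),d_{(m/a)Q})\geq4m^2
\]
for every $m$. Dividing by the area $m^2/a^2$ gives $\mdim(\B(Y))\geq4a^2>0$.
\end{proof}

\end{document}
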